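\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\la}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\noi}{\noindent}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Call blending with unequal service rates: optimality of priority
and the optimal decay rate of the delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the call blending problem, a pool of servers attends to a stream of calls
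and to an unlimited backlog of tasks, and the throughput of tasks is maximized
subject to a constraint on the delay of calls. For unequal service rates, the
known solution is restricted to policies that give priority to calls. We prove
that this restriction is without loss, for all arrival rates and all delay
constraints, if and only if tasks are served at least as fast as calls. We
also compute the best decay rate of the delay distribution over all policies,
and attain it by a barrier policy. When tasks are slower, priority can force a
strictly smaller decay rate, and it can also be suboptimal under a constraint
on the mean delay.

\medskip
\noi{\bf AMS subject classifications:} 60K25, 60F10, 90B22, 93E20

\medskip
\noi{\bf Keywords:} call blending, multi-server queue, nonpreemptive
scheduling, service level constraint, large deviations, barrier policy
\end{abstract}

\section{Introduction}

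The subject of this paper is the control of a multi-server queue with two
types of work. Jobs of the first type, the {\it calls}, arrive at random and
wait until a server takes them. Jobs of the second type, the {\it tasks}, are
always available. Service cannot be interrupted, and so a task that is started
in order to avoid idleness may delay calls that arrive later. A decision maker
(DM) seeks the largest throughput of tasks that is compatible with a given
service level for the calls. This is the basic model of {\it call blending} in
contact centers; see \cite{GKM} for background.

The model was analyzed by Gans and Zhou \cite{GZ} and by Bhulai and Koole
\cite{BK}. When both types have the same service rate, these papers show that
it is optimal to give priority to calls and to start a task only when enough
servers are idle. For unequal rates the picture is incomplete. In \cite{GZ},
where the constraint is either on the mean delay or on the probability that
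the delay exceeds a given level, the problem is reduced to a linear program
whose solution is optimal {\it within the class of priority policies}. In
\cite{BK} the threshold rule is reported to be a very good approximation.
Subsequent work includes the performance models of \cite{Des} and the
many-server analysis of threshold rules in \cite{PangPerry}. To our knowledge,
it has not been determined for which service rates the restriction to priority
policies is justified.

It is natural to expect that it always is. A task can be postponed at no cost,
and it seems pointless to start one while a call waits. With equal rates one
makes this precise by exchanging the two jobs. With unequal rates the exchange
alters the times at which servers become free, and the argument breaks down.

We show that the answer depends on which type is faster. If tasks are served
at least as fast as calls, then every policy is dominated by a priority policy
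under which no call waits longer. Rather than exchanging jobs, we let the
number of jobs in the new system be reflected, in the sense of Skorohod, at
the number of busy servers in the old one. If tasks are slower, priority may
fail, however close the two rates are. The reason is that long delays are then
caused by servers that are held by tasks. A priority policy loses ground
whenever calls queue up, and to recover its throughput it must at times run
more tasks simultaneously than would otherwise be needed.

To quantify this we solve the problem at the large deviation scale. The
optimal decay rate of the delay turns out to depend on the required throughput
only through the least integer number of servers that could deliver it. An
optimal policy gives precedence to {\it tasks}, up to that number, until the
time since the queue was last empty reaches a barrier. The role of an integer
number of blocked servers is familiar from multi-server queues with heavy
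tails \cite{FK}, although here all distributions are exponential. Our upper
bound on the delay uses the exponential supermartingale method of Kingman
\cite{King}.

In summary, we
\begin{itemize}\itemsep0em
\item determine exactly the pairs of service rates for which priority to calls
is always optimal (Corollary \ref{cor}),
\item find the optimal decay rate of the delay over all policies, and a policy
that attains it (Theorem \ref{th-rate}),
\item show that threshold rules can lose almost all of the attainable
throughput, and that priority can fail under a mean delay constraint as well
(Proposition \ref{pr-thr} and Theorem \ref{th-mean}).
\end{itemize}
When tasks are slower, we do not identify an exactly optimal policy for a
fixed constraint, nor the full range of parameters in which priority fails for
the mean delay. The formula for the decay rate omits finitely many values of
the throughput.

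Section \ref{sec2} introduces the model and the control problem. Section
\ref{sec3} contains the precise statements and their proofs, except for a
renewal argument that is deferred to the appendix.

Throughout, $\R_+=[0,\infty)$, $a\wedge b=\min(a,b)$ and $a^+=\max(a,0)$. All
processes are right-continuous with left limits. The letter $C$ denotes a
finite constant that may change from line to line.

\section{Model and results}\label{sec2}

\subsection{The queueing model}

There are $s\ge2$ identical servers. Calls arrive according to a Poisson
process of rate $\la>0$ and enter service in their order of arrival. Service
times are exponential, with rate $\mu>0$ for calls and $\nu>0$ for tasks. We
assume that $\la<s\mu$ and that the system is initially empty.

Policies may be randomized and depend on the history. Formally, a {\it policy}
$U$ is a probability space with a filtration $(\F_t)$ and adapted counting
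processes $A,D_1,D_2,S_1,S_2$. Here $A$ counts arrivals, $S_1$ and $S_2$ count
the calls and the tasks that have entered service, and $D_1$ and $D_2$ count
those that have completed it. The processes $S_i$ may jump by more than one,
and at time zero. The numbers of waiting calls, calls in service and tasks in
service are
\[
Q=A-S_1,\qquad Z=S_1-D_1,\qquad Y=S_2-D_2 .
\]
We require that these be nonnegative and that $Z+Y\le s$. We also require that
$A,D_1,D_2$ have unit jumps, no common jumps, and respective
$(\F_t)$-intensities $\la$, $\mu Z(t-)$ and $\nu Y(t-)$. The number of calls
in the system is denoted by $X=Q+Z$.

A policy is {\it admissible} if $\E[Q(T)]/T\to0$ as $T\to\infty$. Since
$\E[D_1(T)]=\mu\E\int_0^TZ(t)dt$, admissibility implies
\begin{equation}\label{flow}
\frac1T\,\E\int_0^TZ(t)dt\to\frac\la\mu .
\end{equation}
It is a {\it priority policy} if $Z(t)+Y(t)=s$ whenever $Q(t)>0$, and $S_2$
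jumps only at times $t$ with $Q(t)=0$. We write $\U$ for the class of
admissible policies and $\U^\pr$ for the class of admissible priority
policies.

\subsection{Control problem setting}

The {\it throughput} of $U\in\U$ is
\[
\theta(U)=\liminf_{T\to\infty}\frac\nu T\,\E\int_0^TY(t)dt .
\]
By \eqref{flow} it is at most $\bar\theta:=\nu(s-\la/\mu)$. Let $W_k$ be the
time the $k$th call waits before entering service. For a nondecreasing
$f:\R_+\to\R_+$ set
\[
J_f(U)=\limsup_{T\to\infty}\frac1{\la T}\,\E\sum_{k=1}^{A(T)}f(W_k).
\]
The value of the call blending problem is
\[
\Theta(f,\alpha)=\sup\{\theta(U):U\in\U,\ J_f(U)\le\alpha\}.
\]
The two constraints of \cite{GZ} correspond to $f(w)=w$ and to
$f_\beta(w)=1_{\{w>\beta\}}$. In the latter case we write $J_\beta$ for $J_f$,
say that a call is {\it late} if it waits more than $\beta$, and also consider
\[
V_\beta(\theta)=\inf\{J_\beta(U):U\in\U,\ \theta(U)\ge\theta\}.
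\]
Replacing $\U$ by $\U^\pr$ defines $\Theta^\pr$ and $V^\pr_\beta$.

For $m\in\{0,\ldots,s\}$ let $\gam_m$ be the unique positive root of
\begin{equation}\label{psi}
\psi_m(\gam):=(s-m)\frac{\mu\gam}{\la+\gam}+m\nu-\gam .
\end{equation}
In particular, $\gam_0=s\mu-\la$ and $\gam_s=s\nu$. Informally, $\gam_m$ is
the exponential cost, per unit of delay, of making a call late while $m$
servers remain held by the same $m$ tasks.

Our two main results are that {\it $\Theta^\pr=\Theta$ for all $\la$, $f$ and
$\alpha$ if and only if $\nu\ge\mu$}, and that {\it $V_\beta(\theta)$ decays
at the rate $\gam_0\wedge\gam_{\lceil\theta/\nu\rceil}$} for every
$\theta\in(0,\bar\theta)$ that is not a multiple of $\nu$.

\section{Solution and analysis of the control problem}\label{sec3}

Section \ref{sec3a} collects two basic facts, and Section \ref{sec3b} treats
the case $\nu\ge\mu$. Section \ref{sec3c} bounds the delay from below under an
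arbitrary policy. A matching upper bound is proved in Section \ref{sec3d}, and
the consequences for priority policies are drawn in Section \ref{sec3e}.

The upper bound is attained by the following policy. A {\it congestion period}
is a maximal time interval on which $Q>0$.

\begin{definition}
Fix $m\in\{0,\ldots,s\}$ and $b\in\R_+$. Under the barrier policy $U_{m,b}$, a
free server starts a task if $Y<m$, unless a congestion period is in progress
and has lasted more than $b$. If it does not start a task, it takes a waiting
call if there is one, and otherwise idles.
\end{definition}

Under this policy $Y\le m$ at all times, and all servers are busy throughout
each congestion period.

\subsection{Basic properties}\label{sec3a}

\begin{lemma}\label{lem}
i. The function $\psi_m$ has a unique positive root $\gam_m$, and it is
positive on $(0,\gam_m)$ and negative on $(\gam_m,\infty)$. If
$\la<s(\mu-\nu)$ then $\gam_0>\gam_1>\cdots>\gam_s$. Otherwise
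$\gam_m\ge\gam_0$ for all $m$.\\
ii. For any policy one may assume, after enlarging the probability space, that
each server has a call clock and a task clock, which are Poisson processes of
rates $\mu$ and $\nu$, and that a job ends at the first ring of the
corresponding clock after it starts. These clocks and $A$ are mutually
independent, and their increments after a finite stopping time are independent
of the past.
\end{lemma}

\noi{\bf Proof:} i. The function $\psi_m$ is concave, positive to the right of
zero, and tends to $-\infty$. This gives the first assertion. Next,
\[
\psi_{m+1}(\gam)-\psi_m(\gam)=\nu-\frac{\mu\gam}{\la+\gam}.
\]
Suppose $\la<s(\mu-\nu)$. The difference vanishes at
$\hat\gam=\la\nu/(\mu-\nu)$ and is negative beyond it. For every $m$,
$\psi_m(\hat\gam)=s\nu-\hat\gam>0$. Hence $\gam_m>\hat\gam$, so that
$\psi_{m+1}(\gam_m)<0$ and $\gam_{m+1}<\gam_m$. If $\la\ge s(\mu-\nu)$ then
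$\psi_m(\gam_0)=m(\nu-\mu+\la/s)\ge0$.

\medskip\noi ii. Place each job that starts on the free server of lowest
index. Attribute each departure to a server chosen uniformly among those
serving a job of that type, and let the corresponding clock ring. While a
server is not serving a given type, let its clock for that type follow an
independent Poisson process of the required rate. The clocks and $A$ then have
constant intensities and no common jumps. By Watanabe's theorem \cite{Bre},
counting processes with these properties are independent Poisson processes
relative to the filtration. \qed

\subsection{Optimality of priority when tasks are faster}\label{sec3b}

\begin{theorem}\label{th-pr}
Let $\nu\ge\mu$. For every $U\in\U$ there is $U'\in\U^\pr$, defined on an
extension of the same space and having the same arrivals, such that
$W'_k\le W_k$ for all $k$, a.s., and $\theta(U')\ge\theta(U)$. In particular,
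$\Theta^\pr(f,\alpha)=\Theta(f,\alpha)$ for all $f$ and $\alpha$.
\end{theorem}

\noi{\bf Proof:} Let $B=Z+Y$ be the number of busy servers and $N=Q+B$ the
number of jobs in the system. Primes refer to $U'$.

\medskip\noi{\bf Step 1: construction.} Under $U'$ a waiting call is started
whenever a server is free. Tasks are started only when $N'<B$, and then just
enough of them to restore $N'=B$. Since $B\le s$, this is a priority policy.
Moreover,
\begin{equation}\label{c1}
B'=N'\wedge s\ge B,\qquad Q'=(N'-s)^+ .
\end{equation}
It remains to specify the departures. With all processes evaluated at $t-$, put
\[
r=\mu(Z-Z')^+\wedge\nu(Y'-Y)^+ .
\]
When a call departs under $U$, let a call depart under $U'$ with probability
$(Z\wedge Z')/Z$, a task with probability $r/(\mu Z)$, and nothing otherwise.
When a task departs under $U$, let a task depart under $U'$ with probability
$(Y\wedge Y')/Y$. In addition, let calls and tasks depart under $U'$ alone, at
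the rates $\mu(Z'-Z)^+$ and $\nu(Y'-Y)^+-r$. These choices are made with
independent auxiliary randomness, which is added to the filtration as it is
used. The intensities of $D'_1$ and $D'_2$ are then $\mu Z'$ and $\nu Y'$, as
required.

\medskip\noi{\bf Step 2: comparison.} We show by induction over the jumps that
\begin{equation}\label{c2}
X'\le X,\qquad N'\le N .
\end{equation}
Note that \eqref{c1} and \eqref{c2} imply $Q'\le(N-s)^+\le Q$. An arrival
raises all four quantities in \eqref{c2} by one. A start under $U$ leaves $X$
unchanged and does not decrease $N$. Starts under $U'$ leave $X'$ unchanged,
and raise $N'$ only up to $B\le N$. Thus only a departure under $U$ can
violate \eqref{c2}, and only if equality holds just before it.

If $X'=X$, then $Z'=X-Q'\ge Z$. Hence the departure of a call under $U$ is
matched by the departure of a call under $U'$.

If $N'=N$, then $Y'=N-X'\ge Y$, and so the departure of a task is matched.
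Moreover, $B'\ge B$ gives $(Z-Z')^+\le Y'-Y$. Because $\nu\ge\mu$, it follows
that $r=\mu(Z-Z')^+$. The two probabilities attached to the departure of a
call therefore add up to one, and this departure is also matched. This proves
\eqref{c2}.

\medskip\noi{\bf Step 3: conclusion.} Since $Q'\le Q$, the policy $U'$ is
admissible and $S_1'\ge S_1$. Thus $W_k'\le W_k$ for all $k$. Finally,
$Y'-Y\ge Z-Z'$ by \eqref{c1}, and both policies satisfy \eqref{flow}. Hence
$\theta(U')\ge\theta(U)$. \qed

\subsection{A lower bound on the delay}\label{sec3c}

From here on the rates $\mu$ and $\nu$ are arbitrary. Denote
\[
p_m(U)=\limsup_{T\to\infty}\frac1T\int_0^T\PP(Y(t)\ge m)dt .
\]
Then $p_0(U)=1$ and
\begin{equation}\label{thp}
\theta(U)/\nu\le m-1+s\,p_m(U),\qquad 1\le m\le s .
\end{equation}

\begin{proposition}\label{pr-low}
For each $m\in\{0,\ldots,s\}$ there is a function $q_m$ satisfying
$\log q_m(\beta)=-\gam_m\beta+O(\log\beta)$ such that, for all large $\beta$,
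\[
J_\beta(U)\ge p_m(U)\,q_m(\beta)\qquad\text{for every }U\in\U .
\]
\end{proposition}

\noi{\bf Proof:} First let $m<s$. Put $a=(s-m)\mu$ and $z=1+\gam_m/\la$. By
\eqref{psi},
\begin{equation}\label{root}
\gam_m=\la(z-1)=a(1-1/z)+m\nu .
\end{equation}
The strictly convex function $w\mapsto\la(w-1)-a(1-1/w)-m\nu$ is nonpositive
at $1$ and vanishes at $z>1$. Its derivative at $z$ is therefore positive,
that is, $\la z>a/z$. Hence the equation
\begin{equation}\label{tau}
\la z\tau=(a/z)(\tau+\beta)
\end{equation}
defines $\tau$ as a positive multiple of $\beta$. Let
$k=\lfloor\la z\tau\rfloor$ and $L=\tau+\beta+1$, and take $\beta$ so large
that $k>s$.

We use the clocks of Lemma \ref{lem}. If $Y(t)\ge m$, mark the first $m$
servers that hold a task at time $t$. Let $E_t$ be the event that $Y(t)\ge m$
and
\begin{itemize}\itemsep0em
\item[(a)] the task clocks of the marked servers do not ring in $(t,t+L]$,
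\item[(b)] the call clocks of the other servers ring $k-s$ times in total in
$(t,t+L]$,
\item[(c)] there are $k$ arrivals in $(t,t+\tau]$ and at least one in
$(t+\tau,t+\tau+1]$.
\end{itemize}
On $E_t$ at most $k-s$ calls depart during $(t,t+L]$, and so at most $k$ calls
enter service during that interval. A call arriving in $(t+\tau,t+\tau+1]$ is
preceded by $k$ calls that enter service after time $t$. It is thus still
waiting at time $t+L$, and is late.

On $\{Y(t)\ge m\}$, the conditional probability of (a)--(c) given $\F_t$ is a
number $q$ that depends neither on $t$ nor on $U$. By Stirling's formula,
\begin{align*}
\log q={}&-m\nu(\tau+\beta)
+\Big(\frac az-a+\frac az\log z\Big)(\tau+\beta)\\
&+(\la z-\la-\la z\log z)\tau+O(\log\beta).
\end{align*}
The terms containing $\log z$ cancel by \eqref{tau}. By \eqref{root}, the
remaining ones add up to $-\gam_m(\tau+\beta)+\gam_m\tau=-\gam_m\beta$.

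If $m=s$, take $\tau=k=0$ and omit (b). No call can enter service during
$(t,t+L]$, and $q=e^{-s\nu(\beta+1)}(1-e^{-\la})$. The same conclusions hold.

A given arrival lies in $(t+\tau,t+\tau+1]$ for a set of times $t$ of length
at most one. Hence the number of late calls that arrive by time $T+\tau+1$ is
at least $\int_0^T1_{E_t}dt$. Taking expectations and letting $T\to\infty$
gives the result, with $q_m=q/\la$. \qed

\subsection{Optimal policy}\label{sec3d}

\begin{theorem}\label{th-rate}
i. Let $\theta\in(0,\bar\theta)$ not be a multiple of $\nu$, and let
$m=\lceil\theta/\nu\rceil$. Then for every sufficiently large $b$ one has
$\theta(U_{m,b})\ge\theta$ and
\[
\lim_{\beta\to\infty}\frac1\beta\log V_\beta(\theta)
=\lim_{\beta\to\infty}\frac1\beta\log J_\beta(U_{m,b})
=-(\gam_0\wedge\gam_m).
\]
ii. Let $\gam\in(0,\gam_0)\setminus\{\gam_1,\ldots,\gam_s\}$, and let
$m=\max\{j:\gam_j>\gam\}$. Then
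\[
\lim_{\beta\to\infty}\Theta(f_\beta,e^{-\gam\beta})=(m\nu)\wedge\bar\theta .
\]
\end{theorem}

The proof rests on two properties of the barrier policy. The first is proved
in the appendix, and the second right after the theorem.

\begin{lemma}\label{lem-thr}
The policy $U_{m,b}$ is admissible, and
$\theta(U_{m,b})\to(m\nu)\wedge\bar\theta$ as $b\to\infty$.
\end{lemma}

\begin{lemma}\label{lem-up}
Fix $m$, $b$ and $0<\gam<\gam_0\wedge\gam_m$. There is a constant $C$ such
that $J_\beta(U_{m,b})\le Ce^{-\gam\beta}$ for all $\beta>b$.
\end{lemma}

\noi{\bf Proof of Theorem \ref{th-rate}:} i. By \eqref{thp}, every policy with
$\theta(U)\ge\theta$ satisfies $p_m(U)\ge(\theta/\nu-m+1)/s>0$. Applying
Proposition \ref{pr-low} with the indices $0$ and $m$ gives
$\liminf\beta^{-1}\log V_\beta(\theta)\ge-(\gam_0\wedge\gam_m)$. Since
$\theta<(m\nu)\wedge\bar\theta$, Lemma \ref{lem-thr} shows that
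$\theta(U_{m,b})\ge\theta$ for large $b$. Then
$V_\beta(\theta)\le J_\beta(U_{m,b})$, and Lemma \ref{lem-up} gives the
matching upper bound.

\medskip\noi ii. Apply Lemma \ref{lem-up} with an exponent strictly between
$\gam$ and $\gam_0\wedge\gam_m$. It shows that each $U_{m,b}$ meets the
constraint once $\beta$ is large. By Lemma \ref{lem-thr}, the limit inferior
is at least $(m\nu)\wedge\bar\theta$. Conversely, $\Theta\le\bar\theta$, which
settles the case $m=s$. If $m<s$ then $\gam_{m+1}<\gam$, and every policy that
meets the constraint satisfies
$p_{m+1}(U)\le e^{-\gam\beta}/q_{m+1}(\beta)\to0$. By \eqref{thp} its
throughput is at most $m\nu+o(1)$, uniformly in the policy. \qed

\noi{\bf Proof of Lemma \ref{lem-up}:} Let $z=1+\gam/\la$. For $\kappa>1$
define
\[
g(y)=(s-y)\mu(1-1/z)+y\nu(1-1/\kappa).
\]
As $\kappa\to\infty$, $g(0)-\gam$ and $g(m)-\gam$ tend to $\psi_0(\gam)$ and
$\psi_m(\gam)$, which are positive. Since $g$ is affine, we can fix $\kappa$
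and $\delta>0$ such that
\begin{equation}\label{g}
g(y)\ge\gam+\delta,\qquad 0\le y\le m .
\end{equation}
Let $M=z^X\kappa^Y$. Consider a congestion period $[u,\omega)$, and put
$v=u+b$. The time $u$ is an arrival time, and $X(u)\le s+1$. If $\omega\le v$,
no call of this period is late. Otherwise all servers are busy and no task is
started during $(v,\omega)$.

\medskip\noi{\bf Step 1: a single call.} Let $t\ge v$ be a stopping time at
which a given call of this period is waiting. Let $\tilde X$ count the calls
in the system that arrived no later than it did. As long as it waits,
$\tilde X$ decreases at rate $(s-Y)\mu$, $Y$ decreases at rate $Y\nu$, and
neither increases. Thus $z^{\tilde X}\kappa^Y$ has drift
$-g(Y)z^{\tilde X}\kappa^Y$, and by \eqref{g} the process
\[
e^{\gam r}z^{\tilde X(t+r)}\kappa^{Y(t+r)}
1_{\{\text{the call is waiting at time }t+r\}},\qquad r\ge0,
\]
is a supermartingale. Since $z,\kappa>1$ and $\tilde X\le X$,
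\begin{equation}\label{one}
\PP(\text{the call is waiting at time }t+r\mid\F_t)\le M(t)e^{-\gam r}.
\end{equation}

\medskip\noi{\bf Step 2: a congestion period.} On $(v,\omega)$ the drift of
$M$ is $(\gam-g(Y))M\le-\delta M$. As $M\ge0$, it follows that on
$\{\omega>v\}$,
\[
\E\Big[\int_v^\omega M(t)dt\,\Big|\,\F_v\Big]\le M(v)/\delta .
\]
An arrival multiplies $M$ by $z$. Using \eqref{one} at the arrival times, the
conditional expected number of late calls that arrive in $(v,\omega)$ is
therefore at most $\la z\delta^{-1}M(v)e^{-\gam\beta}$. A late call that
arrives in $[u,v]$ is waiting at time $v+\beta-b$. By \eqref{one}, the
conditional expected number of such calls is at most
$X(v)M(v)e^{-\gam(\beta-b)}$.

Now $X(v)\le s+1+A(v)-A(u)$, and $A(v)-A(u)$ is Poisson with mean $\la b$ and
independent of $\F_u$. Consequently, the expected number of late calls in the
period, given $\F_u$, is at most $Ce^{-\gam\beta}$. Every late call arrives in
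a congestion period, and at most $A(T)$ periods begin by time $T$. The result
follows. \qed

\subsection{Further properties: the case of slower tasks}\label{sec3e}

\subsubsection{The decay rate under priority}

\begin{theorem}\label{th-gap}
Assume $\la<s(\mu-\nu)$. There is $c\in(0,1)$ such that for every integer
$1\le m\le s-\la/\mu$ and every $\theta\in((m-c)\nu,m\nu)$,
\[
\liminf_{\beta\to\infty}\frac1\beta\log V^\pr_\beta(\theta)
\ge-\gam_{m+1}>-\gam_m=\lim_{\beta\to\infty}\frac1\beta\log V_\beta(\theta).
\]
\end{theorem}

\noi{\bf Proof:} The strict inequality and the equality follow from Lemma
\ref{lem} and Theorem \ref{th-rate}. For the first inequality let
$U\in\U^\pr$, and consider the following event. In $(t,t+1]$ at least $2s$
calls arrive and no clock rings. In $(t+1,t+2]$ every task clock rings and no
call clock does. Its probability $c\in(0,1)$ depends only on $s,\la,\mu,\nu$.

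On this event $Q(t+1)\ge s$. Every task in service at time $t+1$ ends by time
$t+2$ and, by priority, is replaced by a call. Hence $\PP(Y(t+2)=0)\ge c$, and
for $t\ge2$,
\[
\E[Y(t)]\le m-c+s\,\PP(Y(t)\ge m+1).
\]
If $\theta(U)\ge\theta$, then $p_{m+1}(U)\ge(\theta/\nu-m+c)/s>0$. Proposition
\ref{pr-low} completes the proof. \qed

For example, if $s=2$, $\mu=1$, $\la=1/2$ and $\nu=1/10$, the two rates are
$\gam_1=0.3+\sqrt{0.14}\approx0.67$ and $\gam_2=0.2$. As $\nu\to0$ with the
other parameters fixed, their ratio tends to infinity.

\begin{corollary}\label{cor}
Fix $s\ge2$, $\mu$ and $\nu$. Then $\Theta^\pr(f,\alpha)=\Theta(f,\alpha)$
holds for all $\la\in(0,s\mu)$, all nondecreasing $f$ and all $\alpha$ if and
only if $\nu\ge\mu$. If $\nu<\mu$, it fails already for some $f=f_\beta$.
\end{corollary}

\noi{\bf Proof:} Sufficiency is Theorem \ref{th-pr}. If $\nu<\mu$, choose
$\la<\min\{s(\mu-\nu),(s-1)\mu\}$, so that Theorem \ref{th-gap} applies with
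$m=1$. Take $(1-c)\nu<\theta_1<\theta_2<\nu$. For large $\beta$ there is
$\alpha$ with $V_\beta(\theta_2)<\alpha<V^\pr_\beta(\theta_1)$. Then
$\Theta^\pr(f_\beta,\alpha)\le\theta_1<\theta_2\le\Theta(f_\beta,\alpha)$.
\qed

\subsubsection{Threshold rules}

The (nonrandomized) {\it threshold rule} of level $j\in\{0,\ldots,s\}$ is the
priority policy that starts a task whenever fewer than $j$ servers are busy.

\begin{proposition}\label{pr-thr}
Let $\nu<\mu$, $m\ge1$ and $\varepsilon>0$. There are $s$, $\la$ and $\gam$
such that $\Theta(f_\beta,e^{-\gam\beta})\to m\nu$ as $\beta\to\infty$,
whereas for all large $\beta$ every threshold rule with
$J_\beta\le e^{-\gam\beta}$ has throughput at most $\varepsilon$.
\end{proposition}

\noi{\bf Proof:} Let $\xi$ be Poisson with mean $\la/\mu$, and choose $\la$ so
that $m\mu\PP(\xi\le m)\le\varepsilon$. Then choose $s>m+\la/\mu$ with
$\la<s(\mu-\nu)$, and $\gam\in(\gam_{m+1},\gam_m)$. The first assertion
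follows from Theorem \ref{th-rate}(ii).

Under the rule of level $j$, $(X,Y)$ is a Markov chain. Outside the finite set
$\{Q=0\}$, the function $X/\mu+Y/\nu$ has drift $\la/\mu-s<0$. The state
$(0,j)$ is accessible from every state, and is therefore positive recurrent.
Thus $p_j>0$, and by Proposition \ref{pr-low} the rules with $j>m$ violate the
constraint for large $\beta$.

Let $j\le m$. After time zero, a task is started only upon a departure from a
state with $Q=0$ and $Z+Y=j$. Tasks are thus started at a rate of at most
$m\mu1_{\{X\le m\}}$. Since calls depart at rate at most $\mu X$, the process
$X$ stochastically dominates an $M/M/\infty$ queue, whose limit law is that of
$\xi$. Hence the throughput is at most $m\mu\PP(\xi\le m)$. \qed

\subsubsection{A constraint on the mean delay}

The failure of priority is not confined to constraints on rare events.

\begin{theorem}\label{th-mean}
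Let $\mu/2<\la<\mu$, $f(w)=w$ and $\alpha=\la/(\mu(\mu-\la))$. Then for all
sufficiently small $\nu$,
\[
\Theta^\pr(f,\alpha)<(s-1)\nu\le\Theta(f,\alpha).
\]
\end{theorem}

\noi{\bf Proof:} If $s-1$ servers work only on tasks, the calls see an $M/M/1$
queue with mean delay $\alpha$. This gives the second inequality.

For the first, choose the time unit so that $\mu=1$, and put
$\ell=\la/(1-\la)>1$. Suppose that $U\in\U^\pr$ satisfies $J_f(U)\le\alpha$
and $\theta(U)\ge(s-1)\nu-\nu^3$. We show that this is impossible for small
$\nu$. The constants implied by $O(\cdot)$ depend only on $s$ and $\la$.

Write $\av{h}$ for the limit of $T^{-1}\E\int_0^Th\,dt$ along a sequence of
times $T\to\infty$ for which all the averages below converge. Such a sequence
exists because $\int_0^TQ(t)dt\le\sum_{k\le A(T)}W_k$. The same inequality and
\eqref{flow} give
\begin{equation}\label{m0}
\av{X}\le\la\alpha+\la=\ell .
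\end{equation}
Let $p_-=\av{1_{\{Y\le s-2\}}}$ and $p_+=\av{1_{\{Y=s\}}}$. Since
$s-1-\nu^2\le\av{Y}\le s-1+p_+-p_-$,
\begin{equation}\label{m1}
p_-\le p_++\nu^2 .
\end{equation}
For a function $\phi$ of $(X,Y)$ let
\begin{align*}
\G\phi={}&\la[\phi(X+1,Y)-\phi(X,Y)]+Z[\phi(X-1,Y)-\phi(X,Y)]\\
&+\nu Y[\phi(X,Y-1)-\phi(X,Y)].
\end{align*}
Suppose $\phi\ge0$ grows at most linearly and is not decreased by any start of
service under $U$. Then $\E\int_0^T\G\phi\,dt\le\E[\phi(X(T),Y(T))]=o(T)$, and
so $\av{\G\phi}\le0$. We use this for three functions.

First, $\phi=X1_{\{Y=s\}}$ has $\G\phi=(\la-s\nu X)1_{\{Y=s\}}$. Hence
\begin{equation}\label{m2}
\la p_+\le s\nu\av{X1_{\{Y=s\}}}.
\end{equation}
By \eqref{m0} and \eqref{m1}, $p_\pm=O(\nu)$.

Next let $K=\lceil\nu^{-1/2}\rceil$ and $\phi=\sum_{k=1}^X(k\wedge K)$. Since
$Z\le1$ unless $Y\le s-2$,
\[
\la\av{(X+1)\wedge K}\le\av{Z(X\wedge K)}\le\av{X\wedge K}+sKp_- .
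\]
Here $(X+1)\wedge K=X\wedge K+1_{\{X<K\}}$ and
$\av{1_{\{X<K\}}}\ge1-\ell/K$. Therefore
\begin{equation}\label{m3}
\av{X\wedge K}\ge\ell-O(\sqrt\nu).
\end{equation}
By \eqref{m0} it follows that $\av{(X-K)^+}=O(\sqrt\nu)$, and so
$\av{X1_{\{Y=s\}}}\le Kp_++O(\sqrt\nu)=O(\sqrt\nu)$. Returning to \eqref{m2}
and \eqref{m1}, we obtain
\begin{equation}\label{m4}
p_-=O(\nu^{3/2}).
\end{equation}

Finally, let $\phi=(X-1)^+1_{\{Y\le s-2\}}$. If tasks are started and $Y\ge
s-1$ afterwards, then by priority $X=Z\le1$. Thus starts of service do not
change $\phi$. Moreover,
\[
\G\phi\ge-s1_{\{Y\le s-2\}}+(s-1)\nu(X-1)^+1_{\{Y=s-1\}} .
\]
Together with \eqref{m3} this gives
\[
sp_-\ge(s-1)\nu\big(\av{X\wedge K}-K(p_-+p_+)-1\big)
\ge(s-1)\nu\big(\ell-1-O(\sqrt\nu)\big).
\]
Since $\ell>1$, this contradicts \eqref{m4} for small $\nu$. \qed

\appendix
\section{Appendix}

\subsection*{The throughput of the barrier policy}

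\noi{\bf Proof of Lemma \ref{lem-thr}:} In this proof $C$ does not depend on
$b$. Under $U_{m,b}$ one has $Y=m$ whenever $X=0$, and in particular at time
zero. Let $\sigma$ be the first time after the first arrival at which $X=0$.
The system regenerates at $\sigma$.

\medskip\noi{\bf Step 1: estimates on a cycle.} Suppose the queue length is
$q$ at some stopping time. Either the queue empties within $b$ time units, or
from then on no task is started until it does. In the latter case
$X/\mu+Y/\nu$ has drift $\la/\mu-s<0$ until the queue empties. Hence the
expected time until $Q=0$ is at most $C(1+b+q)$.

Let $\zeta$ be a stopping time that is not earlier than the first arrival. Let
$\tau_1$ be the first time $t\ge\zeta$ with $Q(t)=0$, and $\tau_{k+1}$ the
first time $t\ge\tau_k+1$ with $Q(t)=0$. Given $\F_{\tau_k}$, with probability
$e^{-\la}(1-e^{-\mu})^s$ no call arrives and every call clock rings during
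$(\tau_k,\tau_k+1]$, in which case $\sigma\le\tau_k+1$. Thus the number of $k$
with $\tau_k<\sigma$ has conditional mean at most $C$. The intervals
$[\tau_k,\tau_k+1)$ cover all times $t\ge\zeta$ with $Q(t)=0$, and the previous
paragraph gives $\E[\tau_{k+1}-\tau_k\mid\F_{\tau_k}]\le C(1+b)$. Therefore,
on $\{\zeta<\sigma\}$,
\begin{equation}\label{a1}
\E\Big[\int_\zeta^\sigma1_{\{Q(t)=0\}}dt\,\Big|\,\F_\zeta\Big]\le C,\qquad
\E[\sigma-\zeta\mid\F_\zeta]\le C(1+b+Q(\zeta)).
\end{equation}
In particular, $1/\la\le\E[\sigma]<\infty$. The last regeneration before $T$
thus occurs at time $T-o(T)$, a.s., and so $Q(T)/T\to0$ a.s. Since
$Q(T)\le A(T)$ and $\{A(T)/T\}_{T\ge1}$ is uniformly integrable, the policy is
admissible. By the renewal reward theorem, the long-run averages of $Y$ and of
$s-Z-Y$ are their expected integrals over $[0,\sigma)$ divided by
$\E[\sigma]$.

Let $\sigma_0$ be the analogue of $\sigma$ for $b=\infty$, with the same
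arrivals and clocks. In that system $Y\equiv m$ and $X$ is an $M/M/(s-m)$
queue. The two systems agree until the first time at which a congestion period
has lasted $b$.

\medskip\noi{\bf Step 2: the case $\la<(s-m)\mu$.} Here $m\nu<\bar\theta$ and
$\E[A(\sigma_0)]=\la\E[\sigma_0]<\infty$. Let $\zeta$ be the first time at
which a congestion period has lasted $b$. Then $Y=m$ on $[0,\zeta)$. On
$\{\zeta<\sigma\}$ one has $\sigma_0>b$ and $Q(\zeta)\le A(\sigma_0)$. By
\eqref{a1},
\[
\E\int_0^\sigma(m-Y(t))dt\le
C\,\E\big[(1+\sigma_0+A(\sigma_0))1_{\{\sigma_0>b\}}\big].
\]
This tends to zero as $b\to\infty$, and so $\theta(U_{m,b})\to m\nu$.

\medskip\noi{\bf Step 3: the case $\la\ge(s-m)\mu$.} Here $\bar\theta\le m\nu$
and $\E[\sigma_0]=\infty$. Since $\sigma\ge\sigma_0\wedge b$, we have
$\E[\sigma]\to\infty$ as $b\to\infty$. Servers idle only when $Q=0$. Applying
\eqref{a1} at the first arrival time gives
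\[
\E\int_0^\sigma(s-Z(t)-Y(t))dt\le C .
\]
Hence the long-run average number of idle servers tends to zero. By
\eqref{flow}, $\theta(U_{m,b})\to\bar\theta$. \qed

\end{document}
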